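# Smooth regression and classification under unknown covariate shift

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the minimax rates of regression and classification under covariate shift with a transfer exponent $\gamma$ and a target of dimension $d$, for every Hölder smoothness $\beta>1$. The formula known for $\beta\le1$ does not persist. With source data alone, smoothness beyond $1+d/\gamma$ brings no gain, and past this threshold pooling source and target data can beat both one-sample rates by a power. The rates are attained, without logarithmic loss, by a linear smoother that works in the ambient coordinates and is told nothing about either distribution. Given the design, this smoother is minimax up to a constant for all target distributions at once.

## 1. Introduction

A regression function is often learned where the predictors follow one distribution, the source $P$, and used where they follow another, the target $Q$. The two may well be mutually singular, for instance when one of them lives on a manifold. Kpotufe and Martinet [6] measure the difficulty by a *transfer exponent* $\gamma$: a ball of radius $r$ centered in the support of $Q$ has $P$-mass at least of order $r^\gamma$ times its $Q$-mass. Suppose that $Q$ has dimension $d$, that there are $n$ source and $m$ target observations, and that the regression function has Hölder smoothness $\beta\le1$. They show that the problem is governed by

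$$
\varepsilon=\min\Big\{n^{-\frac{\beta}{2\beta+d+\gamma}},\ m^{-\frac{\beta}{2\beta+d}}\Big\},\tag{1.1}
$$

in that the minimax excess classification risk under margin exponent $a$ is of order $\varepsilon^{1+a}$. Pathak, Ma and Wainwright [8] develop the counterpart for mean squared error (MSE), again for $\beta\le1$. To our knowledge the minimax rate under a transfer exponent has remained unknown for $\beta>1$, even for twice differentiable functions.

The obstacle is that a transfer exponent says how many observations fall in a ball, but not how they are arranged. This suffices for a local average. A fit of higher order can break down if the observations lie near the zero set of a polynomial.

Our starting point is the observation of Bickel and Li [2] that, in the absence of shift, a degenerate design need not be estimated. One can expand the regression function in the ambient coordinates, and the variance will be governed by the intrinsic mass of the design. We shall carry this principle over to covariate shift. In Section 2 we show that an ambient linear smoother is minimax, up to a constant, for every design and every target. The reason is that ambient Taylor polynomials form a space of fixed dimension, so that only boundedly many bandwidths matter at any point. In Section 3 we count the contributions of these bandwidths by their intrinsic mass and obtain the rates for all $\beta>1$. When $m=0$ the minimax MSE is of order

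$$
n^{-\frac{2\beta'}{2\beta'+d+\gamma}},\qquad \beta'=\min\{\beta,\ 1+d/\gamma\}.\tag{1.2}
$$

In Section 4 we show that two parallel flat manifolds are already least favorable for regression.

Several recent papers are closely related. Rates sensitive to the local design density are given in [11, 16], for $\beta\le1$ and under regularity conditions on the design. Higher smoothness is treated in [14], for a full dimensional source and a target near a manifold, and in [15, 17], for a univariate source density vanishing like a power. Gains from pooling appear in [11, 15, 16, 17], where the two samples cover different regions well. The gain found here has another origin, since by (1.1) it is absent from the transfer exponent class when $\beta\le1$. Minimax risks for individual pairs $(P,Q)$ are known for linear models and Hilbert ellipsoids [7, 9], through estimators tuned to the target. A Hölder ball is not an ellipsoid, and our estimator does not use the target.

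The smoother itself is classical, as is its optimality at a single point; see Sacks and Ylvisaker [10] and Donoho [4]. The study of Taylor polynomials of functions that are small on a given set comes from Fefferman's work on Whitney's extension problem [5]. The idea that the set of these polynomials changes shape at only boundedly many scales is used in [3].

We now fix the setting. The pairs $(X_i,Y_i)$, $1\le i\le n+m$, are independent, with $n+m\ge1$, $X_i\in[0,1]^D$ and $E(Y_i\mid X_i)=f(X_i)$. We write $|\cdot|$ for the maximum norm and $B(x,r)$ for its closed balls. For $\beta>0$ put $k=\lceil\beta\rceil-1$ and $\tau=\beta-k\in(0,1]$. The space $C^\beta$ of functions on $\mathbb R^D$ has the norm

$$
\|g\|_\beta=\max\Big\{\max_{|\alpha|\le k}\|\partial^\alpha g\|_\infty,\ \max_{|\alpha|=k}\sup_{x\ne y}\frac{|\partial^\alpha g(x)-\partial^\alpha g(y)|}{|x-y|^\tau}\Big\},
$$

where $|\alpha|$ is the order of the multi-index. Its unit ball is $\mathcal F$. Proofs are collected in the Appendix.

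## 2. Linear smoothing in the ambient space

Let $\nu$ be a finite measure on $[0,1]^D$. For each $x$, let $w_x\in L^2(\nu)$ minimize

$$
\sup_{g\in\mathcal F}\Big(\int wg\,d\nu-g(x)\Big)^2+\int w^2\,d\nu .\tag{2.1}
$$

By strong convexity the minimizer is unique and continuous in $x$. Put

$$
\hat f_\nu(x)=\sum_i w_x(X_i)Y_i .
$$

Our estimator $\hat f$ is the case $\nu=\nu_X:=\sum_i\delta_{X_i}$. It depends only on $\beta$ and the pooled data. For this choice, (2.1) is the worst conditional MSE of a linear smoother under unit noise variance. Thus $\hat f$ does at least as well, in this sense, as ambient local polynomial regression with any kernel and bandwidth.

### 2.1. From the pointwise to the integrated MSE

We use the following assumptions.

(i) $f\in\mathcal F$ and $\operatorname{Var}(Y_i\mid X_i)\le1$.

(ii) In lower bounds for regression, $Y_i-f(X_i)$ is standard normal and independent of $X_i$.

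The relevant quantity is the modulus

$$
\omega_\nu(x)=\sup\Big\{g(x):\ \|g\|_\beta\le1,\ \int g^2d\nu\le1\Big\}.
$$

**Theorem 2.1.** *Let $\beta>0$ and assume (i)–(ii). Let the $X_i$ have arbitrary laws, and let $\nu$ be the sum of these laws. There is $c>0$, depending only on $\beta$ and $D$, such that for every distribution $Q$ on $[0,1]^D$,*

$$
c\int\omega_\nu^2\,dQ\ \le\ \inf_{\tilde f}\sup_{f\in\mathcal F}E\int(\tilde f-f)^2dQ\ \le\ \sup_{f\in\mathcal F}E\int(\hat f_\nu-f)^2dQ\ \le\ 2\int\omega_\nu^2\,dQ .
$$

*The infimum is over all estimators, including those that know $Q$ and the laws of the $X_i$.*

**Remark 1.** With $\nu=nP+mQ$, the theorem gives the minimax risk of each individual pair $(P,Q)$ at all sample sizes. With point masses, it says that $\hat f$ is minimax up to a constant, conditionally on the design, for every target. Given the design, knowledge of $Q$ can therefore improve the minimax risk by a constant factor at most.

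**Remark 2.** The content of the theorem is the lower bound. The hardest function at $x$ need not be a bump around $x$, and it changes with $x$. We construct a single prior that is least favorable, up to a constant, at all points simultaneously.

### 2.2. Computation

Let $E=\{x,X_1,\dots,X_{n+m}\}$. Attach to each $z\in E$ an ambient polynomial $p_z$ of degree at most $k$, subject to

$$
|\partial^\alpha p_z(z)|\le1,\qquad|\partial^\alpha(p_z-p_y)(z)|\le|z-y|^{\beta-|\alpha|}\qquad(y,z\in E,\ |\alpha|\le k).
$$

By Taylor's theorem and Whitney's extension theorem [12, Chapter VI], the polytope of vectors $(p_z(z))_{z\in E}$ and the restriction of $\mathcal F$ to $E$ are each contained in a constant multiple of the other. Using the polytope in (2.1) therefore changes only the constants in our results. By linear programming duality, the weights then solve a convex quadratic program with $O((n+m)^2)$ variables and constraints.

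## 3. Rates under a transfer exponent

Now let the first $n$ predictors have law $P$ and the other $m$ have law $Q$, both unknown. Let $S$ be the support of $Q$. Fix $\beta>1$, $\gamma\ge0$, $0<d\le D$ and $0<c_0\le1$. As in [6], we consider the class $\mathcal T$ of pairs such that, for all $x\in S$ and $0<r\le1$:

(iii) $P(B(x,r))\ge c_0r^\gamma Q(B(x,r))$.

(iv) $Q(B(x,r))\ge c_0r^d$.

For $0\le a\le d$ put

$$
b=\beta-1,\qquad\theta=\frac{d+ab}{d\beta}\in[1/\beta,1].
$$

If $b\gamma\le d$, define

$$
\varepsilon_a=\min\Big\{n^{-\frac1{2+\theta(d+\gamma)}},\ m^{-\frac1{2+\theta d}}\Big\},\tag{3.1}
$$

where a negative power of zero is infinite. If $b\gamma>d$, define

$$
\varepsilon_a=\begin{cases}
n^{-\frac1{2+a+\gamma}},& m\le m_1,\\[3pt]
\big(n^{d/\gamma}\,m^{\,b-d/\gamma}\big)^{-\frac1{(2+a)b+d}},& m_1\le m\le m_2,\\[3pt]
m^{-\frac1{2+\theta d}},& m\ge m_2,
\end{cases}\tag{3.2}
$$

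where $m_1=n^{\frac{2+a}{2+a+\gamma}}$ and $m_2=n^{\frac{2+\theta d}{2+\theta(d+\gamma)}}$.

Regression corresponds to $a=0$ and $\theta=1/\beta$. The constants in the next two theorems depend only on $\beta,D,d,\gamma,a,c_0$. For the lower bounds we take $c_0$ below a positive number depending only on $\beta$ and $D$.

**Theorem 3.1.** *Under (i)–(iv), for all $n$ and $m$,*

$$
\inf_{\tilde f}\ \sup_{(P,Q)\in\mathcal T,\ f\in\mathcal F}E\int(\tilde f-f)^2dQ\ \asymp\ \varepsilon_0^2 .
$$

*The upper bound is attained by $\hat f$. The lower bound holds even if $P$ and $Q$ are known.*

For classification let $Y_i\in\{-1,1\}$. The excess target risk of a classifier $\psi$ is

$$
\mathcal R(\psi)=\int|f|\,1\{\psi f<0\}\,dQ .
$$

We add the margin condition of [1, 6].

(v) $Q(0<|f|\le u)\le u^a/c_0$ for all $u>0$.

**Theorem 3.2.** *Let $0\le a\le d$. With the supremum taken over $(P,Q)\in\mathcal T$ and $f\in\mathcal F$ satisfying (v),*

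$$
\inf_\psi\ \sup\ E\,\mathcal R(\psi)\ \asymp\ \varepsilon_a^{1+a}.
$$

*The upper bound is attained by $\operatorname{sign}\hat f$, with ties broken arbitrarily. The lower bound holds even if $P$ and $Q$ are known.*

**Remark 3.** For regression, formula (1.1) holds at all sample sizes exactly when $\beta\le1+d/\gamma$. Beyond that threshold it is too optimistic whenever $m\ll m_2$. For classification with $a>0$, it fails for every $\beta>1$. The latter failure occurs even without shift, because (iv) admits singular targets that the strong density assumption of [1] excludes.

**Remark 4.** The range $a>d$ is degenerate. If $|f(x)|=u>0$ at some $x\in S$, then $u/2\le|f|\le2u$ on $B(x,u/(2D))$. So (iv) and (v) force $u$ to be bounded away from zero.

**Remark 5.** The estimator uses none of $\gamma,d,a,c_0$, and need not know which observations come from the target. It does use $\beta$. We do not treat adaptation to smoothness, and our constants depend on $D$.

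## 4. An example

Let $d<D$ be an integer, and let $Q$ be uniform on $[0,1]^d\times\{0\}^{D-d}$. For $0<\delta\le1$, let $Q_\delta$ be its translate by $\delta/4$ in the last coordinate, and put

$$
P=\delta^\gamma Q+(1-\delta^\gamma)Q_\delta .\tag{4.1}
$$

For $x\in S$, the ratio $P(B(x,r))/Q(B(x,r))$ equals $\delta^\gamma$ if $r<\delta/4$ and $1$ otherwise. Hence (iii) and (iv) hold with $c_0=1$.

The linear function $x_D-\delta/4$ is as smooth as one likes. It has size $\delta/4$ on the target and vanishes on the bulk of the source. Source data cannot distinguish it from its negative when $n\delta^{\gamma+2}\le1$, which gives the floor $n^{-2/(2+\gamma)}$ in (1.2). Localized versions of this function give the whole lower bound of Theorem 3.1, with $\delta$ depending on $(n,m)$. We check this at the end of the Appendix.

Take $\beta=2$, $d=1$ and $\gamma=2$. The minimax MSE is as follows.

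| Target sample size | $m\le n^{1/2}$ | $n^{1/2}\le m\le n^{5/7}$ | $m\ge n^{5/7}$ |
|---|---|---|---|
| Minimax MSE | $n^{-1/2}$ | $(nm)^{-1/3}$ | $m^{-4/5}$ |
| Value suggested by (1.1) | $n^{-4/7}$ | $n^{-4/7}$ | $m^{-4/5}$ |

At $m=n^{5/8}$ each sample alone has minimax rate $n^{-1/2}$, while together they have $n^{-13/24}$.

## Appendix

Dyadic cubes are half open, and $jI$ denotes the concentric dilate of a cube $I$ by the factor $j$. We use the bound

$$
\int\min(d\mathbb P_0,d\mathbb P_1)\ge\tfrac12e^{-\mathrm{KL}(\mathbb P_0,\mathbb P_1)}\tag{A.1}
$$

from [13, Lemma 2.6]. We also use Chernoff's bound: a sum of independent $[0,H]$-valued variables with total mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/(8H)}$.

**Lemma A.1.** *There are $K$ and $C$, depending only on $\beta$ and $D$, with the following property. For every finite measure $\nu$ on $[0,1]^D$ there are finite families $\mathcal G_1,\dots,\mathcal G_K$ of functions such that:*

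*(a) each member $g$ has $\|g\|_\beta\le1$ and $\int g^2d\nu\le1$, and is supported in the interior of $3I_g$ for a dyadic cube $I_g$ of side $h_g\le1$;*

*(b) within each family the cubes $7I_g$ are disjoint;*

*(c) $\omega_\nu(x)\le C\max_j\max_{g\in\mathcal G_j}|g(x)|$ for all $x\in[0,1]^D$.*

*Proof.* Constants in this proof depend only on $\beta$ and $D$. Put

$$
\|g\|_*=\max\{\|g\|_\beta,\|g\|_{L^2(\nu)}\},\qquad[g]_{x,h}=\max_{|\alpha|\le k}h^{|\alpha|-\beta}|\partial^\alpha g(x)| .
$$

For $0<h'\le h\le1$ the definition gives

$$
(h/h')^\tau[g]_{x,h}\le[g]_{x,h'}\le(h/h')^\beta[g]_{x,h}.\tag{A.2}
$$

Taylor's theorem gives, for some $C_0\ge1$,

$$
[g]_{y,h}\le C_0\big([g]_{x,h}+\|g\|_\beta\big)\qquad\text{if }|x-y|\le8h.\tag{A.3}
$$

Let $I$ have side $h\le1$. Taking $x$ on the boundary of $3I$ in (A.3), we get

$$
\sup_y\,[g]_{y,h}\le C_0\qquad\text{if $g\in\mathcal F$ is supported in }3I.\tag{A.4}
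$$

By rescaling a fixed smooth function, choose $0\le\chi_I\le1$, equal to $1$ near the closure of $I$ and supported in the interior of $3I$. Leibniz's rule and (A.3) give

$$
\|\chi_Ig\|_*\le C\big([g]_{x,h}+\|g\|_*\big)\qquad(x\in I).\tag{A.5}
$$

*Step 1: critical bandwidths.* Let $M=\binom{D+k}{k}$, the dimension of the space of ambient Taylor polynomials. For $1\le i\le M$ and $x\in[0,1]^D$ define

$$
s_i(x,h)=\sup_{W\subset C^\beta,\ \dim W=i}\ \ \min_{0\ne w\in W}\frac{[w]_{x,h}}{\|w\|_*}.
$$

These numbers are nonincreasing in $i$, and $s_i(x,1)\le1$. Taking for $W$ the polynomials of degree at most $k$ times a fixed cutoff shows that $\inf_xs_M(x,1)>0$.

The $s_i$ inherit (A.2), so they are continuous and strictly decreasing in $h$, and tend to infinity as $h\to0$. With $A=2C_0$, there is thus a unique $\rho_i(x)\in(0,1)$ such that $s_i(x,\rho_i(x))=A$. Put $\rho_0=1$. Then $\rho_0\ge\rho_1\ge\dots\ge\rho_M$ and $\inf_x\rho_M(x)>0$.

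Suppose $i\ge1$ and $|x-y|\le8\rho_i(x)$. By (A.3), $s_i(y,\rho_i(x))\ge A/C_0-1=1$. By (A.2),

$$
\rho_i(y)\ge A^{-1/\tau}\rho_i(x).\tag{A.6}
$$

This also holds trivially for $i=0$.

*Step 2: the families.* Let $I_i(x)$ be the dyadic cube containing $x$ with side in $(\rho_i(x)/2,\rho_i(x)]$. Let $\mathcal D_i$ be the finite set of these cubes as $x$ varies.

If $7I_i(x)$ meets $7I_i(y)$, then $|x-y|\le8\max\{\rho_i(x),\rho_i(y)\}$, so the two sides are comparable by (A.6). Each $7I$ with $I\in\mathcal D_i$ therefore meets boundedly many others. Greedy coloring splits $\mathcal D_i$ into boundedly many classes, in each of which the cubes $7I$ are disjoint.

Let $\eta>0$ satisfy $\eta^\tau\le1/4$; it will be fixed below. For a cube $I$ of side $h$, let $\mathcal U(I)$ consist of the functions supported in the interior of $3I$ with $\|g\|_*\le1$. If $z$ is the center of $I$, the rescaled functions $h^{-\beta}g(z+h\,\cdot)$ have support in a fixed cube and, by (A.4), bounded $C^\beta$ norm. By the Arzelà–Ascoli theorem, $\mathcal U(I)$ contains an $\eta^\beta$-net $\mathcal N(I)$ for the seminorm $\sup_y[\,\cdot\,]_{y,h}$, of size bounded in terms of $\eta,\beta,D$.

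Enumerate each net. For each $i$, color class and index $l$, form a family from the $l$th elements of the nets of the cubes in that class. These families satisfy (a) and (b), and their number is bounded in terms of $\eta,\beta,D$.

*Step 3: proof of (c).* Fix $x$ and suppress it from the notation. Let $G$ be the maximum in (c), let $\omega=\omega_\nu(x)\le1$, and put

$$
\phi_i=\sup\{|g(x)|:\ \|g\|_*\le1,\ [g]_{\rho_i}\le1\}\quad(0\le i\le M),\qquad\phi_{M+1}=0 .
$$

Then $\phi_0=\omega$. We claim that, with $C_1$ independent of $\eta$,

$$
\phi_i\le C_1(G+\eta^\tau\omega+\phi_{i+1})\qquad(0\le i\le M).\tag{A.7}
$$

Take $g$ as in the definition of $\phi_i$, and let $I=I_i(x)$. By (A.2) and (A.5), $\chi_Ig/C_2\in\mathcal U(I)$ for some $C_2$ independent of $\eta$. Subtracting a nearest element of $\mathcal N(I)$ leaves a function $u$ with

$$
\|u\|_*\le2,\qquad[u]_{\rho_i}\le\eta^\beta,\qquad|g(x)|\le C_2(G+|u(x)|).
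$$

If $i<M$ and $\rho_{i+1}\ge\eta\rho_i$, then $[u]_{\rho_{i+1}}\le1$ by (A.2). Hence $|u(x)|\le2\phi_{i+1}$, as required.

Otherwise choose $W$ of dimension $i$ on which $[w]_{\rho_i}\ge(A/2)\|w\|_*$, with $W=\{0\}$ if $i=0$. There is a nonzero pair $(\lambda,w)\in\mathbb R\times W$ such that $v=\lambda u+w$ satisfies

$$
[v]_{\rho_{i+1}}\le A\|v\|_*\quad\text{if }i<M,\qquad\qquad[v]_{\rho_M}=0\quad\text{if }i=M.
$$

Indeed, if $u\in W$ take $\lambda=1$ and $w=-u$. If not, $u$ and $W$ span a space of dimension $i+1$, and we use $s_{i+1}(\rho_{i+1})=A$ when $i<M$ and a dimension count when $i=M$.

In both cases $[v]_{\rho_i}\le A\eta^\tau\|v\|_*$, by (A.2). Therefore

$$
\tfrac A2\|w\|_*\le[v]_{\rho_i}+|\lambda|[u]_{\rho_i}\le A\eta^\tau\big(2|\lambda|+\|w\|_*\big)+|\lambda|\eta^\beta ,
$$

which gives $\|w\|_*\le12\eta^\tau|\lambda|$. In particular $\lambda\ne0$, and we may take $\lambda=1$. Then $\|v\|_*\le5$ and

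$$
|u(x)|\le|v(x)|+|w(x)|\le5A\phi_{i+1}+12\eta^\tau\omega .
$$

This proves (A.7).

Iterating it $M+1$ times gives $\omega\le C_3(G+\eta^\tau\omega)$, with $C_3$ independent of $\eta$. Now fix $\eta$ so that also $C_3\eta^\tau\le1/2$. $\square$

*Proof of Theorem 2.1.* Embed $C^\beta$ diagonally in $C^\beta\oplus L^2(\nu)$ with the maximum norm. Evaluation at $x$ has norm $\omega_\nu(x)$ on the diagonal. By the Hahn–Banach theorem, there are $\ell\in(C^\beta)^*$ and $w\in L^2(\nu)$ such that, for all $g\in C^\beta$,

$$
g(x)=\ell(g)+\int wg\,d\nu,\qquad\|\ell\|+\|w\|_{L^2(\nu)}=\omega_\nu(x).
$$

So the minimum of (2.1) is at most $\omega_\nu(x)^2$. The mean of $\hat f_\nu(x)$ is $\int w_xf\,d\nu$. Its variance is at most $2\int w_x^2d\nu$, because $E(Y_i^2\mid X_i)\le2$. The upper bound follows.

For the lower bound, choose one of the $K$ families of Lemma A.1 uniformly at random. Put $f=\frac12\sum_g\sigma_gg$, the sum being over that family with independent random signs $\sigma_g$. The supports are disjoint, so at most two terms enter any Hölder quotient, and $f\in\mathcal F$.

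Fix $x$, and let $g$ attain the maximum in (c). Condition on its family being chosen and on all the other signs. The two remaining hypotheses have values at $x$ differing by $|g(x)|$, and Kullback–Leibler divergence $\frac12\int g^2d\nu\le\frac12$. By (A.1), the average of the two MSEs of any estimator at $x$ is at least $g(x)^2/16$.

The Bayes risk at $x$ is thus at least $\omega_\nu(x)^2/(16KC^2)$. The prior does not depend on $x$, so we may integrate against $Q$. $\square$

From now on $\beta>1$, and constants may depend on $\beta,D,d,\gamma,a,c_0$. We first express $\varepsilon_a$ as the solution of a balance equation. For $0<t\le1$ put

$$
\kappa=t^a,\qquad h_0=t^{(1-a/d)/\beta},\qquad\delta(h)=th^{-b},\qquad N(r)=nr^\gamma+m,
$$

$$
\Psi(t)=\min_{h_0\le h\le1}\ \kappa t^2h^dN(\delta(h)).
$$

As $h$ increases from $h_0$ to $1$, $\delta(h)$ decreases from $\delta_0:=t^\theta$ to $t$. Moreover

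$$
\delta_0^d=\kappa h_0^d,\qquad t\le\delta_0\le t^{1/\beta}\le h_0.\tag{A.8}
$$

Writing $h=t^u$ shows that $\Psi(t)/t^2$ is continuous and nondecreasing. Since $\Psi(1)=n+m\ge1$, the equation $\Psi(t)=1$ has a unique root. **Henceforth $t$ denotes this root.**

We check that $t\asymp\varepsilon_a$. In terms of $\delta$,

$$
\Psi(t)=t^{2+a+d/b}\min_{t\le\delta\le t^\theta}(n\delta^\gamma+m)\,\delta^{-d/b}.
$$

If $b\gamma\le d$, the minimum is at $\delta=t^\theta$. Then $\Psi(t)=nt^{2+\theta(d+\gamma)}+mt^{2+\theta d}$, which gives (3.1).

If $b\gamma>d$, the minimum is attained, up to a factor $2$, at the point of $[t,t^\theta]$ nearest to $(m/n)^{1/\gamma}$. According as this is the left endpoint, an interior point or the right endpoint, $\Psi(t)$ is of order

$$
nt^{2+a+\gamma},\qquad m(n/m)^{d/(b\gamma)}t^{2+a+d/b},\qquad mt^{2+\theta d}.
$$

Substituting (3.2) for $t$ puts us in these three cases in turn and gives $\Psi(\varepsilon_a)\asymp1$. The monotonicity of $\Psi(t)/t^2$ then yields $t\asymp\varepsilon_a$.

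**Lemma A.2.** *Write $\omega_X=\omega_{\nu_X}$. Uniformly over $(P,Q)\in\mathcal T$,*

$$
E\int(\omega_X-Ct)_+^2\,dQ\le C\kappa t^2 .
$$

*Proof.* A ball of radius $t$ about a target point may contain no observations. We therefore approach the target through a bounded number of shrinking radii, using fresh data at each.

Since $\omega_X\le1$, we may assume that $t$ is below a small constant. The equation $\Psi(t)=1$ gives

$$
1/N(\delta(h))\le\kappa t^2h^d\qquad(h_0\le h\le1).\tag{A.9}
$$

Let $J=\lceil d\rceil$, and put $h_j=h_0^{1-j/J}$ and $\delta_j=\delta(h_j)$ for $0\le j\le J$. Then

$$
\delta_J=t,\qquad(h_j/h_{j-1})^d\le t^{-1/\beta}.\tag{A.10}
$$

For the proof only, form disjoint blocks $0,\dots,J$, each with $\lfloor n/(J+1)\rfloor$ source and $\lfloor m/(J+1)\rfloor$ target points. Let $\Lambda$ be the sum of the laws of the points in a block. By (A.9), $N(t)\ge t^{-2}$ is large, so the rounding is harmless and (iii) gives

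$$
\Lambda(B(x,r))\ge c_1N(r)\,Q(B(x,r))\qquad(x\in S,\ t/2\le r\le1).\tag{A.11}
$$

Let $\mathcal U_j$ be the set of $g\in\mathcal F$ with $\sum g(X_i)^2\le1$, the sum running over blocks $0,\dots,j$. Put $\omega_j=\sup_{g\in\mathcal U_j}|g|$.

Let $\xi\sim Q$. A *draw at radius $r$* is a point whose law given $\xi$ is $\Lambda$ conditioned on $B(\xi,r)$. Distinct draws are independent given $\xi$, and $\xi$ and the draws are independent of the data. For $1\le j\le J$, let $T_j$ be a draw at radius $\delta_j$.

*Step 1: block 0.* By (iv), $S$ has a $\delta_0/2$-net of at most $Ct^{-d}$ points. By (A.8), (A.9) and (A.11), the ball of radius $\delta_0/2$ about each of them has $\Lambda$-mass at least $ct^{-2}$. By Chernoff's bound, outside an event of probability at most $t^{2+d}\le\kappa t^2$, every $B(x,\delta_0)$ with $x\in S$ contains at least $ct^{-2}$ points of block $0$. The exceptional event contributes at most $\kappa t^2$ to the expectation. We condition on a block $0$ outside it.

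Let $\pi_0$ be the empirical distribution of the points of block $0$ in $B(\xi,\delta_0)$, and write $\pi g=\int g\,d\pi$. The Cauchy–Schwarz inequality gives $|\pi_0g|\le R_0:=Ct$ for $g\in\mathcal U_0$. For $j\ge1$, let $\pi_j$ be the point mass at $T_j$, and let $R_j=\omega_j(T_j)$. For every $j$, then, $\pi_j$ is supported in $B(\xi,\delta_j)$, and

$$
|\pi_jg|\le R_j\qquad(g\in\mathcal U_j).
$$

We prove by induction that, for suitable constants $L_j$,

$$
E(R_j-L_jt)_+^2\le L_j\kappa t^2 .\tag{A.12}
$$

This holds for $j=0$. Let $j\ge1$, condition on the blocks before $j$, and abbreviate $\pi=\pi_{j-1}$ and $R=R_{j-1}$.

*Step 2: ambient Taylor expansion.* Call a dyadic cube a *cell* if it meets $S$ and has side in $(h_{j-1}/2,h_{j-1}]$. By (iv) there are at most $Ch_{j-1}^{-d}$ cells.

For $g\in\mathcal U_{j-1}$ and a cell $\Gamma$, let $p=p(g,\Gamma)$ be the Taylor polynomial of degree $k$ of $g$ at the center of $\Gamma$, with coefficients rounded to multiples of $t$. For each cell there are at most $(C/t)^M$ possible polynomials.

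Since $\delta_{j-1}\le h_{j-1}$, we have $|\nabla(g-p)|\le C(h_{j-1}^b+t)$ within distance $\delta_{j-1}$ of $\Gamma$. Recall that $\delta_{j-1}h_{j-1}^b=t$. Hence, if $\xi\in\Gamma$ and $|y-\xi|\le\delta_{j-1}$,

$$
\big|g(y)-(p(y)-\pi p)\big|\le|\pi g|+Ct\le R+Ct=:R'.
$$

For $|y-\xi|\le\delta_{j-1}$ define

$$
F_{p,\Gamma}(y)=1\{\xi\in\Gamma\}\,\big(|p(y)-\pi p|-R'\big)_+^2 .
$$

The gradient of $p$ is bounded, so $0\le F_{p,\Gamma}\le C\delta_0^2\le Ct^{2/\beta}$. When $p=p(g,\Gamma)$ and $\xi\in\Gamma$,

$$
F_{p,\Gamma}(y)^{1/2}\le|g(y)|\le F_{p,\Gamma}(y)^{1/2}+2R'.\tag{A.13}
$$

*Step 3: comparison with block $j$.* For each dyadic $h\in(h_{j-1},1]$, let $r=\delta(\min\{h,h_j\})$, which lies in $[\delta_j,\delta_{j-1}]$. Let $T^h$ be a draw at radius $r$, taking $T^h=T_j$ if $h\ge h_j$. Put $\lambda_h=2^{-D}c_1N(r)$.

Any ball $B(y,r)$ is a union of $2^D$ cubes of side $r$, and each of these lies in $B(x,r)$ for all of its points $x$. So (A.11) gives

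$$
\lambda_h\int_{B(y,r)}\frac{Q(dx)}{\Lambda(B(x,r))}\le2^{-D}\int_{B(y,r)}\frac{Q(dx)}{Q(B(x,r))}\le1.\tag{A.14}
$$

Define

$$
\Phi_{h,p,\Gamma}(y)=\lambda_h\int_{B(y,r)}E\big[F_{p,\Gamma}(y)\mid\xi=x\big]\,\frac{Q(dx)}{\Lambda(B(x,r))}.
$$

This function does not depend on block $j$, and it takes values in $[0,Ct^{2/\beta}]$. By Fubini's theorem, $\int\Phi_{h,p,\Gamma}\,d\Lambda=\lambda_hEF_{p,\Gamma}(T^h)$.

There are at most $t^{-C}$ triples $(h,p,\Gamma)$. By Chernoff's bound, outside an event of probability at most $t^{2+d}$, all of them satisfy

$$
\lambda_hEF_{p,\Gamma}(T^h)\le2\sum_{i\in\text{block }j}\Phi_{h,p,\Gamma}(X_i)+Ct^{2/\beta}\log(1/t).\tag{A.15}
$$

Also, by (A.13) and (A.14), every $g\in\mathcal U_{j-1}$ satisfies

$$
\sum_\Gamma\Phi_{h,p(g,\Gamma),\Gamma}(y)\le g(y)^2 .\tag{A.16}
$$

*Step 4: summing by intrinsic mass.* Fix a block $j$ for which (A.15) holds. Expectations are now over $\xi$ and the draws. Apply Lemma A.1 to the counting measure of blocks $0,\dots,j$, and consider one of the families. Its members lie in $\mathcal U_j\subset\mathcal U_{j-1}$, and $|\nabla g|\le Ch_g^b$ by (A.4).

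If $h_g\le h_{j-1}$, then

$$
|g(T_j)|\le|\pi g|+C\delta_{j-1}h_g^b\le R+Ct .
$$

Suppose instead that $h=h_g>h_{j-1}$. Then $g(T_j)\ne0$ forces $\xi\in5I_g$, so we may discard $g$ unless $5I_g$ meets $S$. We have $|g(T_j)-g(T^h)|\le Ct$: the two points coincide if $h\ge h_j$, and otherwise they are within $2\delta(h)$ of each other. Every cell meeting $5I_g$ is contained in it. So (A.13) gives

$$
|g(T_j)|\le2R+Ct+V_g^{1/2},\qquad V_g=\sum_{\Gamma\subset5I_g}F_{p(g,\Gamma),\Gamma}(T^h).
$$

Let $n_g$ be the number of cells in $5I_g$. By (A.15), (A.16) and $g\in\mathcal U_j$,

$$
EV_g\le\lambda_h^{-1}\big(2+Cn_gt^{2/\beta}\log(1/t)\big).\tag{A.17}
$$

The radius of $T^h$ is at least $\delta(h)$ and at least $\delta_j$. Thus (A.9) and (iv) give the two bounds

$$
\lambda_h^{-1}\le C\kappa t^2h^d\le C\kappa t^2Q(7I_g),\qquad\lambda_h^{-1}\le C\kappa t^2h_j^d .
$$

Use them on the first and second terms of (A.17), respectively. The cubes $7I_g$ are disjoint, so $\sum_gQ(7I_g)\le1$ and $\sum_gn_g\le Ch_{j-1}^{-d}$. By (A.10),

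$$
\sum_gEV_g\le C\kappa t^2\big(1+t^{1/\beta}\log(1/t)\big)\le C\kappa t^2 .
$$

Summing over the $K$ families and using Lemma A.1(c), we obtain

$$
R_j\le C(R_{j-1}+t)+CV^{1/2},\qquad EV\le C\kappa t^2 ,
$$

where $V$ is the sum of all the $V_g$. When (A.15) fails, we use $R_j\le1$. Averaging over the data and using (A.12) for $j-1$ gives (A.12) for $j$.

Finally, the functions in $\mathcal F$ are uniformly Lipschitz and $|T_J-\xi|\le t$. Hence $\omega_X(\xi)\le\omega_J(\xi)\le R_J+Ct$, and the lemma follows. $\square$

*Proof of the upper bounds in Theorems 3.1 and 3.2.* Theorem 2.1, applied conditionally on the design, bounds the integrated MSE of $\hat f$ by $2E\int\omega_X^2dQ$. By Lemma A.2 with $a=0$, this is at most $Ct^2$.

For classification, condition on the design. The bias of $\hat f(x)$ and the Euclidean norm of its weights are both at most $\omega=\omega_X(x)$. If $f(x)\ne0$, Hoeffding's inequality bounds the probability of a wrong sign by

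$$
2\exp\Big\{-\tfrac12\big(|f(x)|/\omega-1\big)_+^2\Big\}\le C\min\big\{1,(\omega/|f(x)|)^{a+2}\big\}.
$$

Let $C_*$ be the constant of Lemma A.2. Split the set $\{\omega_X\le2C_*t\}$ according to whether $|f|\le t$ or $2^{l-1}t<|f|\le2^lt$, $l\ge1$. By (v), it contributes to the excess risk at most

$$
C\sum_{l\ge0}(2^lt)^{1+a}\,2^{-l(a+2)}\le Ct^{1+a}.
$$

On the complementary set, $|f|$ times the error probability is at most $C\omega_X\le C(\omega_X-C_*t)_+^2/t$. By Lemma A.2, its expected integral is at most $C\kappa t=Ct^{1+a}$. $\square$

*Proof of the lower bounds in Theorems 3.1 and 3.2.* Take $a=0$ for regression. Let $h$ attain the minimum in $\Psi(t)=1$, and put $\delta=\delta(h)$. By (A.8),

$$
\kappa t^2h^dN(\delta)=1,\qquad\delta h^b=t,\qquad\delta^d\le\kappa h^d,\qquad\delta\le h.\tag{A.18}
$$

Let $\mu=2^{-D/d}\le1/2$. Starting from $[0,1]^D$, repeatedly replace each cube by its $2^D$ corner cubes of relative side $\mu$. Stop at the generation whose side $\ell$ satisfies $h\le\ell<h/\mu$. It has $\ell^{-d}$ cubes, with centers $z_l$. Put $y_l=z_l+(\delta/4)e_1$. Let both $P$ and $Q$ give mass $\ell^d$ to each pair $\{z_l,y_l\}$, with

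$$
Q\{y_l\}=\tfrac12\kappa\ell^d,\qquad P\{y_l\}=\tfrac12\delta^\gamma\kappa\ell^d .
$$

We check (iii) and (iv), with $c_0=6^{-D}$, for a ball of radius $r$ about an atom. The case $r=1$ is trivial.

- If $r<\delta/4$, the ball contains one atom. Its $Q$-mass is at least $\kappa\ell^d/2\ge r^d/2$. Its $P$-mass is at least $\delta^\gamma\ge r^\gamma$ times its $Q$-mass.
- If $\delta/4\le r<\ell$, the ball contains a pair and meets at most $3^D$ of the final cubes. Both masses lie in $[\ell^d,3^D\ell^d]$.
- If $\ell\le\mu^i\le r<\mu^{i-1}$, the ball contains a cube of generation $i$ and meets at most $3^D$ cubes of generation $i-1$. Both masses lie in $[\mu^{id},6^D\mu^{id}]$, and $\mu^{id}\ge2^{-D}r^d$.

Let $\chi$ be smooth, equal to $1$ on $[-\frac14,\frac14]^D$ and supported in $(-\frac12,\frac12)^D$. Put

$$
g_l(x)=c_2\,\ell^{\,b}\,(x-z_l)_1\,\chi\big((x-z_l)/\ell\big),
$$

where $c_2=c_2(\beta,D)\le1$ is small enough that $\|g_l\|_\beta\le1/2$. For independent random signs, $f=\sum_l\sigma_lg_l$ belongs to $\mathcal F$. It satisfies $f(z_l)=0$ and $f(y_l)=\sigma_ls$, where

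$$
s=c_2\ell^{\,b}\delta/4,\qquad c_2t/4\le s\le\min\{Ct,1/2\}.
$$

Since $Q(f\ne0)=t^a/2$, condition (v) holds when $c_0\le(c_2/4)^D$.

Changing $\sigma_l$ affects only the observations at $y_l$. Each of them contributes divergence $2s^2$ in the normal model, and $s\log\frac{1+s}{1-s}\le4s^2$ in the binary model. By (A.18), the total divergence is at most $2N(\delta)\kappa\ell^ds^2\le C$.

By (A.1), every procedure has Bayes MSE at least $cs^2$ at each $y_l$ in the normal model. In the binary model it has probability at least $c$ of misclassifying each $y_l$. Summing against $Q$ gives $ct^2$ for regression and $c\kappa t=ct^{1+a}$ for classification. The pair $(P,Q)$ was held fixed, so it may be known to the procedure.

For regression with an integer $d<D$, one can use the pair (4.1) instead. Take for the $z_l$ the centers of a grid of $\lfloor1/h\rfloor^d$ cubes of side $h$ in the support of $Q_\delta$, and put

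$$
g_l(x)=c_2h^b(x_D-\delta/4)\,\chi\big((x-z_l)/h\big).
$$

Each $g_l$ vanishes on the support of $Q_\delta$, and $\int g_l^2dQ\asymp t^2h^d$. A change of sign has divergence $2N(\delta)\int g_l^2dQ\le C$. So (A.1) gives Bayes risk at least $c\sum_l\int g_l^2dQ\ge ct^2$. $\square$
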